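# A planar emulator for K₄,₄ − e, and infinitely many 4-connected counterexamples to Fellows' conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite planar emulator of K₄,₄ − e. This answers a question of Chimani, Derka, Hliněný and Klusáček, and completes the classification of the connected forbidden minors of the projective plane by planar emulability. It also shows that K₄,₄ is a forbidden minor for planar emulability. A second construction gives 4-connected non-projective planar-emulable graphs of every order n ≥ 9 and of arbitrarily large treewidth. Hence the Hliněný–Thomas finiteness theorem for planar covers has no analogue for emulators.

## 1. Introduction

All graphs are finite and simple. An *emulator* of a graph G is a graph H with a surjective homomorphism φ: H → G that maps the neighbours of each vertex v onto the neighbours of φ(v). We call φ(v) the *label* of v. If every neighbourhood is mapped bijectively, H is a *cover*. A graph is *planar-emulable* if it has a planar emulator, and *projective* if it embeds in the projective plane.

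Every projective graph has a planar double cover. Having a planar cover and having a planar emulator are both minor-closed properties (see [4]).

### Previous results

Negami conjectured that every connected graph with a planar cover is projective. Fellows [6] conjectured the same for planar emulators. Both conjectures reduce to the 32 connected forbidden minors of the projective plane [2, 7].

For covers, only K₁,₂,₂,₂ is undecided; see Annor, Nikolayevsky and Payne [1] for recent progress. In particular, K₄,₅ − 4K₂ has no planar cover (Archdeacon [3]), and neither does K₄,₄ − e (Hliněný [8]).

For emulators, the state of the 32 graphs was as follows.

- Twenty are not planar-emulable: nineteen that contain "two disjoint k-graphs", and K₃,₅. This is due to Fellows and Huneke; proofs appear in [4].
- Rieck and Yamashita [10] disproved Fellows' conjecture by constructing planar emulators of K₄,₅ − 4K₂ and K₁,₂,₂,₂.
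- Chimani, Derka, Hliněný and Klusáček [4] constructed planar emulators of nine more.

This left one graph, and the following question from [4].

**Problem A.** Does K₄,₄ − e have a planar emulator?

A second question is how badly Fellows' conjecture fails. Hliněný and Thomas [9] proved that every counterexample to Negami's conjecture is a *planar expansion* of one of 16 graphs. Planar expansion repeatedly glues in planar pieces along at most three vertices. Chimani et al. [4, §5] pursued the same programme for emulators, without reaching a finite list. Derka and Hliněný [5] obtained one for cubic graphs: a non-projective planar-emulable cubic graph must be a planar expansion of one of two graphs.

**Problem B.** Are there only finitely many internally 4-connected non-projective planar-emulable graphs?

### New results

We settle both problems.

**Theorem 1.** *K₄,₄ − e has a planar emulator with 182 vertices.*

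Thus exactly 12 of the 32 connected forbidden minors of the projective plane are planar-emulable. It was noted in [4] that K₄,₄ is not planar-emulable, but might not be minor-minimal with this property. Theorem 1 decides this too.

**Corollary 2.** *K₄,₄ is a minor-minimal graph without a planar emulator.*

For Problem B, let Q be a plane graph with a vertex z of degree 4, whose neighbours are N, E, S, W in this cyclic order. Form Q⁺ by adding two vertices:

- t_E, adjacent to z, N, S and E;
- t_W, adjacent to z, N, S and W.

**Theorem 3.** *For every such Q, the graph Q⁺ has a planar emulator in which each label occurs at most 25 times.*

**Theorem 4.** *For every n ≥ 9 there is a 4-connected planar-emulable graph on n vertices that has no planar cover, and hence is not projective. There are also such graphs of arbitrarily large treewidth.*

So the answer to Problem B is no, even for 4-connected graphs. A non-planar 4-connected graph is not a planar expansion of a smaller graph, so no finite list generates these examples by planar expansion.

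### Method

Our constructions have parallels with two ideas that Annor, Nikolayevsky and Payne [1] use to exclude covers of K₁,₂,₂,₂.

In [1, §5] they fix a plane cover of a cubic subgraph and regard the remaining vertices as the contents of its faces. The labels around a face then govern what the face can contain. Our treatment of K₃,₃ ⊂ K₄,₄ − e is similar. Placing an apex in each face that sees enough labels is also the device of [10] and the "rich faces" of [4]. Our new ingredient is a family of plane covers of K₃,₃ whose two sides are labelled independently, by two harmonic functions modulo 3.

In [1, §4], following [8], they replace rigid planar pieces of a cover by elements of an auxiliary plane graph. For Theorem 3 the order is the opposite. We design the auxiliary plane graph first, and then substitute rigid pieces into it.

Every finite check needed in the proofs is displayed below.

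## 2. A planar emulator of K₄,₄ − e

Write the vertices of K₄,₄ − e as a, b and xᵢ, yᵢ for i ∈ 𝔽₃. Its edges are xᵢyⱼ, axᵢ and byⱼ for all i, j.

Let P be a 2-connected graph embedded in the oriented sphere. A *harmonic colouring* of P is a map α: V(P) → 𝔽₃ that gives adjacent vertices different values and satisfies

$$\sum_{w\sim v}\bigl(\alpha(w)-\alpha(v)\bigr)=0\qquad\text{for every vertex } v. \tag{1}$$

A harmonic colouring has a *conjugate*. This is a function β from the faces of P to 𝔽₃ such that, for every directed edge v→w,

$$\beta(\text{face on the left})-\beta(\text{face on the right})=\alpha(w)-\alpha(v). \tag{2}$$

This is the usual duality between flows and face colourings. By (1), the prescribed differences sum to zero around every face of the dual graph. They therefore sum to zero around every closed walk of the dual, so β exists.

**Lemma 5.** *Suppose that P has harmonic colourings α and α′ such that*

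*(a) every vertex has two neighbours, consecutive in its rotation, with the same value of α;*

*(b) α′ takes all three values on the boundary of every face.*

*Then K₄,₄ − e has a planar emulator with 4|E(P)| + |V(P)| + |F(P)| vertices.*

**Proof.** Let β and β′ be conjugates of α and α′.

*Step 1: a cubic plane graph.* A *flag* of P is a triple (v, vw, f) of a mutually incident vertex, edge and face. The 4|E(P)| flags are the triangles of the barycentric subdivision of P. Let H be the plane dual of this subdivision.

Let g be the other face containing vw, and let vu be the other edge of f at v. The three neighbours of (v, vw, f) in H are

$$(w,vw,f),\qquad (v,vu,f),\qquad (v,vw,g). \tag{3}$$

Call (v, vw, f) *positive* if f is on the left of v→w, and *negative* otherwise. Adjacent flags have opposite signs. Each incident pair (v, f) belongs to exactly one positive flag and exactly one negative flag.

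For every vertex v of P, the flags containing v bound a face H_v of H. For every face f of P, the flags containing f bound a face H_f of H. All these faces are distinct.

*Step 2: H covers K₃,₃.* Give the flag (v, vw, f) the label

$$x_{\alpha(v)-\beta(f)}\ \text{ if it is positive},\qquad y_{\alpha'(v)+\beta'(f)}\ \text{ if it is negative}.$$

Suppose (v, vw, f) is negative. Put λ = α(v) − β(f) and δ = α(w) − α(v) ≠ 0. By (2), β(g) = β(f) + δ. So the neighbours (3) have x-labels with indices

$$\lambda+\delta,\qquad \lambda,\qquad \lambda-\delta.$$

These are the three elements of 𝔽₃.

Suppose (v, vw, f) is positive. Put μ = α′(v) + β′(f) and δ′ = α′(w) − α′(v) ≠ 0. By (2), β′(g) = β′(f) − δ′. So the neighbours (3) have y-labels with indices μ + δ′, μ, μ − δ′. These are again distinct. Hence H covers K₃,₃.

*Step 3: filling the faces.* In every face H_v, put a vertex labelled a and join it to all positive flags on that face. In every face H_f, put a vertex labelled b and join it to all negative flags on that face. The graph remains plane, and its labelling is a homomorphism to K₄,₄ − e. Every x-labelled vertex now has a neighbour labelled a, and every y-labelled vertex has a neighbour labelled b.

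The neighbours of the vertex in H_v have indices α(v) − β(f), where f runs over the faces at v. By (a) and (2), three consecutive faces at v have β-values c, c + δ, c + 2δ with δ ≠ 0. So all three x-labels occur.

The neighbours of the vertex in H_f have indices α′(v) + β′(f), where v runs over the vertices of f. By (b), all three y-labels occur. Thus the graph is an emulator. ∎

**Proof of Theorem 1.** Let P have vertices q, q′ and cᵢ, kᵢ, dᵢ for i ∈ ℤ₆, and edges

$$qc_i,\quad q'd_i,\quad c_ik_i,\quad c_ik_{i+1},\quad d_ik_i,\quad d_ik_{i+1}.$$

Place q and q′ at the poles and the kᵢ on the equator. Place the cᵢ in the northern hemisphere and the dᵢ in the southern. The faces are the quadrilaterals

$$q\,c_{i-1}\,k_i\,c_i,\qquad k_i\,c_i\,k_{i+1}\,d_i,\qquad q'\,d_{i-1}\,k_i\,d_i. \tag{4}$$

So P has 20 vertices, 36 edges and 18 faces. The rotation at kᵢ is (cᵢ₋₁, cᵢ, dᵢ, dᵢ₋₁). Define α and α′ by this table.

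| | q, q′, kᵢ | cᵢ | dᵢ |
|---|---|---|---|
| α | 0 | 1 | −1 |
| α′ | 0 | (−1)ⁱ | −(−1)ⁱ |

Every edge joins a vertex of value 0 to a vertex of non-zero value, so both colourings are proper. We check (1).

- At cᵢ and at dᵢ, the sum consists of three equal terms.
- At q and at q′, it consists of six equal terms for α, and of three terms 1 and three terms −1 for α′.
- At kᵢ, it consists of two terms 1 and two terms −1 for both colourings.

Condition (a) holds at kᵢ because α(cᵢ₋₁) = α(cᵢ). At any other vertex, all neighbours have the same value of α.

In each face in (4), the first and third vertices have α′ = 0, and the second and fourth have opposite non-zero values. So (b) holds.

Lemma 5 gives a planar emulator with 144 + 20 + 18 = 182 vertices. ∎

This emulator is not a cover, in agreement with [8]. For example, its vertices labelled b have degree 4.

**Proof of Corollary 2.** An emulator of K₄,₄ is bipartite and has minimum degree at least 4, so it is not planar by Euler's formula.

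Every proper minor of K₄,₄ is a minor of K₄,₄ − e or of K₄,₄/e = K₁,₃,₃. The first is planar-emulable by Theorem 1. The second is projective: draw K₃,₃ as a hexagon whose three long diagonals pass through a crosscap outside it, and put the seventh vertex inside the hexagon. ∎

## 3. Emulators with an arbitrary planar part

### 3.1 Schemes

Consider a triangulation of the sphere whose vertices are labelled N, E, S, W, so that every triangle has labels {N, S, E} or {N, S, W}. Accordingly, a triangle is of *kind* E or of *kind* W.

Give each triangle one of the letters D, T, Z. A *Z-region* is a connected component of the set of Z-triangles, where two triangles are adjacent if they share a side. We call the lettered triangulation a *scheme* if the following conditions hold.

- **(S1)** The triangle across the NS side of any D-triangle is a D-triangle of the other kind.
- **(S2)** Every vertex lies on a D-triangle, a T-triangle and a Z-triangle. Every vertex labelled N or S lies on T-triangles of both kinds.
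- **(S3)** Every T-triangle shares a side with a Z-triangle.
- **(S4)** Every Z-region contains triangles of both kinds, and shares sides with T-triangles of both kinds.

**Lemma 6.** *If a scheme exists, then every Q⁺ is planar-emulable.*

**Proof.** The graph Q − z can be drawn in a closed disc so that it meets the boundary exactly in N, E, S, W, in this cyclic order.

Start with the labelled vertices of the scheme and no edges. The sides of the triangles serve only as guide lines.

1. By (S1), the D-triangles pair up into quadrilaterals with corners labelled N, E, S, W in cyclic order. In each quadrilateral draw a labelled copy of Q − z, reflected if necessary. Use the four corners as its vertices N, E, S, W.
2. In every T-triangle and every Z-triangle, put a new vertex, its *centre*, and join it to the three corners. Label the centre of a T-triangle t_E or t_W according to its kind.
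3. Whenever a Z-triangle shares a side with a T-triangle or another Z-triangle, join the two centres across that side.
4. Contract the centres of each Z-region to a single vertex, labelled z. Delete loops and repeated edges.

Steps 1–3 create no crossings, and Step 4 contracts connected subgraphs. So the resulting graph is planar. Every edge joins two labels that are adjacent in Q⁺. It remains to check that every vertex sees all the labels it needs.

- An interior vertex of a copy of Q − z has all its required neighbours in that copy.
- By (S2), a vertex labelled N, E, S or W lies in a copy of Q − z, where it sees all its required labels from Q − z. Also by (S2), it sees z. It sees both t_E and t_W if its label is N or S, it sees t_E if its label is E, and it sees t_W if its label is W.
- A vertex labelled t_E or t_W sees the three corners of its triangle. It sees z by (S3).
- A vertex labelled z sees N, E, S, W, t_E and t_W by (S4). ∎

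### 3.2 Construction of a scheme

**A quadrangulation.** Let B have vertices o, o′ and v(j,i), for 0 ≤ j ≤ 4 and i ∈ ℤ₈. Its edges are:

- the *ring edges* r(j,i) = v(j,i)v(j,i+1), for 0 ≤ j ≤ 4;
- the *rungs* u(j,i) = v(j−1,i)v(j,i), for 1 ≤ j ≤ 4;
- the *spokes* s(i) = o v(0,i) for even i, and o′v(4,i) for odd i.

Thus B is a cylindrical grid capped at both ends. It has 42 vertices, 80 edges and the following 40 faces, whose edges we list in cyclic order:

- F(j,i), for 1 ≤ j ≤ 4 and i ∈ ℤ₈, with edges u(j,i), r(j−1,i), u(j,i+1), r(j,i);
- C(i), for even i, with edges s(i), r(0,i), r(0,i+1), s(i+2);
- four faces at o′.

The map σ that exchanges o with o′ and sends v(j,i) to v(4−j,3−i) is an involution of the embedded graph B. It acts by

$$r(j,i)\mapsto r(4-j,2-i),\qquad u(j,i)\mapsto u(5-j,3-i),\qquad F(j,i)\mapsto F(5-j,2-i).$$

**Labels.** Label v(j,i) by N if i + j is even, and by S otherwise. Label o by S and o′ by N. Every edge of B then joins N to S.

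Label F(j,i) by E if i + j is even, and by W otherwise. Label C(0), C(4) by E and C(2), C(6) by W. Give σC(i) the label opposite to that of C(i).

Then σ exchanges N with S and E with W. Moreover:

> (†) The two faces at an edge have different labels, except at r(0,1), r(0,2), r(0,5), r(0,6) and their images under σ.

Put a new vertex in each face, give it the label of that face, and join it to the four corners. This gives a triangulation of the required form. Each triangle corresponds to an edge of B together with one of its two faces, and its kind is the label of that face.

**Letters.** Mark the edges of B as in Table 1, and extend the marking so that it is invariant under σ. This is consistent, because the row r(2,i) is invariant under i ↦ 2 − i. The last row is the image of the row u(2,i), and is shown for convenience.

*Table 1. The marks of the edges.*

| i | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
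|---|---|---|---|---|---|---|---|---|
| s(i) | D | | Z | | T | | Z | |
| r(0,i) | T | M | M | D | D | M | M | T |
| u(1,i) | Z | D | D | M | Z | T | D | D |
| r(1,i) | T | Z | Z | D | Z | Z | Z | T |
| u(2,i) | D | Z | T | T | T | D | T | Z |
| r(2,i) | D | D | D | Z | D | Z | D | Z |
| u(3,i) | T | T | Z | D | Z | T | D | T |

An edge marked D, T or Z gives that letter to both of its triangles. An edge marked M ("mixed") in column i gives T to its triangle in F(1,i), and Z to its other triangle. The images of these five mixed edges are lettered so that the whole lettering is σ-invariant.

**Lemma 7.** *This lettered triangulation is a scheme.*

**Proof.** Conditions (S1)–(S4) are invariant under σ, so it suffices to check one half of the sphere.

Tables 2 and 3 are read off from Table 1. Table 2 gives the letters of the four triangles in each face, in the cyclic order fixed above. Table 3 gives the marks of the edges at v(j,i), in this order: the edge towards o (if there is one), r(j,i−1), r(j,i), u(j+1,i). The marks at o are DZTZ.

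*Table 2. Faces.*

| i | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| C(i) | DTZZ | | ZZDT | | TDZZ | | ZZTD | |
| F(1,i) | ZTDT | DTDZ | DTZZ | TDZD | ZDTZ | TTDZ | DTDZ | DTZT |
| F(2,i) | DTZD | ZZTD | TZTD | TDTZ | TZDD | DZTZ | TZZD | ZTDZ |

*Table 3. Vertices.*

| i | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| v(0,i) | DTTZ | TMD | ZMMD | MDM | TDDZ | DMT | ZMMD | MTD |
| v(1,i) | ZTTD | DTZZ | DZZT | MZDT | ZDZT | TZZD | DZZT | DZTZ |
| v(2,i) | DZDT | ZDDT | TDDZ | TDZD | TZDZ | DDZT | TZDD | ZDZT |

*(S1).* All the exceptional edges in (†) are mixed. So the two triangles at any edge marked D, T or Z are of different kinds.

*(S2).* Every word in Table 2 contains D, T and Z. This deals with the vertices labelled E or W.

Every word in Table 3 contains D, and contains Z or M. So does the word at o. Hence every vertex of B lies on a D-triangle and on a Z-triangle.

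An edge marked T supplies T-triangles of both kinds. The only listed vertices without such an edge are v(0,i) for i = 2, 3, 6. Each of these has two mixed edges, whose T-triangles lie in F(1,i−1) and F(1,i). These two faces have different labels.

*(S3).* In Table 2, every T is cyclically next to a Z, with four exceptions. They are the triangles of r(0,1), r(0,5), r(0,6) and u(1,3). These edges are mixed, so each of the four triangles has a Z-triangle across its NS side.

*(S4).* A *run* is a maximal cyclic interval of Z-triangles within one face of B. Call a run *good* if it is next to a T-triangle in that face.

The Z-triangle of each of the five mixed edges is next to a triangle of s(2), s(6) or r(1,2) in the same face. These three edges are marked Z. Hence every run contains a triangle of an edge marked Z.

It follows that every Z-region contains both triangles of some edge marked Z. So it contains two runs in faces with different labels, and in particular it contains triangles of both kinds. If all its runs are good, it also borders T-triangles of both kinds.

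By Table 2, up to σ, the only runs that are not good lie in F(1,1), F(1,3) and F(1,6). They continue across edges marked Z as follows:

$$F(1,1)\ \xrightarrow{\ r(1,1)\ }\ F(2,1)\ \xrightarrow{\ u(2,1)\ }\ F(2,0),$$

$$F(1,3)\ \xrightarrow{\ u(1,4)\ }\ F(1,4)\ \xrightarrow{\ r(1,4)\ }\ F(2,4),$$

$$F(1,6)\ \xrightarrow{\ r(1,6)\ }\ F(2,6)\ \xrightarrow{\ u(2,7)\ }\ F(2,7).$$

Each of these nine faces has exactly one run, so the three runs in each line belong to a single Z-region. In each line, the last two runs are good and lie in faces with different labels. So these regions also satisfy (S4). ∎

**Proof of Theorem 3.** Lemmas 6 and 7 give the emulator. It remains to count labels.

The graph B has 25 edges marked D, 25 marked Z, 20 marked T and 10 mixed edges. So there are 25 copies of Q − z and at most 25 Z-regions. There are 50 T-triangles, and by the symmetry σ, there are 25 of each kind. Finally, N and S occur 21 times each, and E and W occur 20 times each. ∎

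## 4. Proof of Theorem 4

If Q is 4-connected, then so is Q⁺, since each added vertex has four neighbours in Q.

Suppose that Q − {z, N, E, S, W} contains disjoint connected subgraphs A_N and A_S such that

- A_N has a neighbour of each of W, N, E;
- A_S has a neighbour of each of E, S, W.

Contract each of them to a vertex. Now z is adjacent to all of N, E, S, W. The vertices t_E, t_W, A_N, A_S are adjacent to the four different triples from {N, E, S, W}. Hence Q⁺ has a K₄,₅ − 4K₂ minor. By Archdeacon's theorem [3], Q⁺ has no planar cover. By Theorem 3, it is planar-emulable.

It therefore suffices to find 4-connected plane graphs Q with such subgraphs.

**Every order n ≥ 9.** Let k = n − 7 ≥ 2. Let Q be the double wheel with hubs E and W and rim cycle z, N, p₁, …, p_k, S. It is planar and 4-connected, and the rotation at z is N, E, S, W. Take A_N = {p₁} and A_S = {p_k}. Then Q⁺ has n vertices.

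**Large treewidth.** Let m ≥ 4. Take a cylindrical grid with m rings of length 4m, so that it has 4m columns. Join a new vertex h to the whole first ring. Divide the last ring into four arcs of m vertices, and join these arcs, in cyclic order, to four new vertices N, E, S, W. Finally, join a new vertex z to N, E, S, W.

The resulting graph Q is plane. It contains the m × m grid, so its treewidth is at least m. Let A_N be the arc of N extended by one vertex of the ring at each end, and define A_S in the same way. These are disjoint and have the required neighbours.

To see that Q is 4-connected, delete a set X of at most three vertices. Some ring avoids X. Let K be the component of Q − X containing that ring. Then K contains every column that avoids X.

Each of h, N, E, S, W has neighbours in at least four columns, so it lies in K unless it lies in X. The same then holds for z, which has four of these vertices as neighbours.

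Let v ∉ X be a grid vertex. It is adjacent to four pairwise disjoint connected sets:

- the two neighbouring columns;
- the part of its own column before v, together with h;
- the part of its own column after v, together with the one of N, E, S, W attached to that column.

One of these sets avoids X, and so lies in K. Hence v ∈ K, and Q − X is connected. ∎

## 5. Remarks

Theorem 1 does not follow from Theorem 3. Deleting N from Q⁺ leaves a planar graph, whereas deleting any vertex of K₄,₄ − e leaves a graph containing K₃,₃. So K₄,₄ − e is not a minor of any Q⁺.

Our results do not decide Negami's conjecture, or the two cubic cases left open in [5].
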